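\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dif}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title[The inverse piston problem at arbitrary Mach number]{The Inverse Problem for Multi-Dimensional Piston Models at Arbitrary Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical piston expanding into an isentropic gas at rest drives a shock $r=s(t)$. We ask which shocks can be produced in this way by a classical flow. Hu, Li and Zhang reconstructed the piston when the initial density is small, the shock is initially straight, and $|ts''|$ is bounded by a positive power of the initial density. We prove global existence and uniqueness for every initial density and every supersonic shock satisfying the one-sided condition $ss''>-\Lambda(M)(s')^2$, where $\Lambda$ is an explicit positive function of the Mach number $M$. In particular, every convex supersonic shock is produced by exactly one piston. In three dimensions the condition is asymptotically sharp at both ends of the Mach range: $\Lambda(M)\to3$ as $M\to\infty$, which is the Newton--Busemann threshold, and $\Lambda(M)\sim M-1$ as $M\to1$, which corresponds to the decay rate of linear acoustics. The proof rests on an invariant region for the characteristic derivatives that involves no small parameter.
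\end{abstract}

\maketitle

\section{Introduction}

The expanding piston is one of the oldest models of shock generation in gas dynamics \cite{CF}, and it also describes hypersonic flow past slender bodies \cite{Chernyi}. For a sphere expanding at constant speed, the self-similar flow was computed by Taylor \cite{Taylor} and constructed rigorously by Chen \cite{Chen}. For the direct problem with variable piston speed, local shock front solutions and global entropy solutions are obtained in \cite{CCWW}. Global piecewise smooth solutions at small initial density are obtained in \cite{HLZ1d} for planar pistons with large velocity variation, and in \cite{ZYZ} for spherical pistons of nearly constant speed.

This paper deals with the inverse problem, in which the shock is given and the piston is sought. We consider radial isentropic flow in dimension $n\in\{1,2,3\}$ and write
\[
k=n-1,\qquad p=\rho^\gamma,\qquad c=\sqrt{\gamma\rho^{\gamma-1}},\qquad 1<\gamma\le3 .
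\]
The gas is initially at rest with constant density $\rho_\infty>0$, pressure $p_\infty$ and sound speed $c_\infty$. The prescribed shock is $\mathsf S=\{r=s(t)\}$, where
\[
s\in C^2(0,\infty),\qquad s(0+)=0,\qquad s'>0 .
\]
We look for a piston $\mathsf P=\{r=b(t)\}$, a density $\rho$ and a radial velocity $v$ such that
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\rho_t+(\rho v)_r+\frac{k\rho v}{r}=0,\\
&(\rho v)_t+(\rho v^2+p)_r+\frac{k\rho v^2}{r}=0
\end{aligned}
\right.
\qquad\text{in }\Omega=\{b(t)<r<s(t)\},
\end{equation}
with the boundary condition
\begin{equation}\label{slip}
b'(t)=v\quad\text{on }\mathsf P,
\end{equation}
and the Rankine--Hugoniot and entropy conditions
\begin{equation}\label{RH}
(\rho-\rho_\infty)s'=\rho v,\qquad \rho vs'=\rho v^2+p-p_\infty,\qquad \rho>\rho_\infty\quad\text{on }\mathsf S .
\end{equation}
Since the initial state has no mass concentrated at the origin, we also require
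\begin{equation}\label{init}
\lim_{t\to0+}\int_{b(t)}^{s(t)}\rho\,r^k\,\dif r=0 .
\end{equation}

\begin{definition}
A \emph{classical solution on $(0,T)$} consists of $b\in C^2(0,T)$ with $0<b<s$, and of functions $\rho>0$ and $v$ of class $C^1$ on $\{b(t)\le r\le s(t),\ 0<t<T\}$, satisfying \eqref{euler}--\eqref{init}. The shock is \emph{realizable} if there is a classical solution on $(0,\infty)$.
\end{definition}

In one dimension, Li and Wang \cite{LW} and Wang \cite{Wang} solved the inverse problem for smooth shocks close to a straight line. Chen, Li, Pu and Zhang \cite{CLPZ} recently treated Lipschitz shocks whose speed is a small $BV$ perturbation of a constant and obeys a one-sided condition of Ole\u{\i}nik type. For the related reconstruction of a wedge from its leading shock, see Li and Zhang \cite{LZ} and Li and Qian \cite{LQ}, where conservation of mass is used to limit the length of characteristics.

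The closest earlier result is that of Hu, Li and Zhang \cite[Theorem 1.1]{HLZ}, for $n=3$ and $1<\gamma<3$. Given positive constants $\kappa_1,\dots,\kappa_4,\varpi_0$, they prove global existence when $\rho_\infty$ is sufficiently small and
\begin{equation}\label{HLZ}
\kappa_1<s'<\kappa_2,\qquad s''=0\ \text{ on }(0,\kappa_3),\qquad \sup_{t>0}|ts''(t)|<\kappa_4\rho_\infty^{\varpi_0}.
\end{equation}
Thus the Mach number must be large, and no fixed curved shock satisfies \eqref{HLZ} as $\rho_\infty\to0$.

We show that only the deceleration of the shock needs to be restricted. The argument is based on three observations.

\textbf{(1)} When the equations are solved from the shock towards the piston, the mass $m$ between a point and the piston plays the role of the remaining time. Large positive derivatives of the Riemann invariants do no harm, so a lower bound on these derivatives is all that is needed.

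\textbf{(2)} A suitable lower bound is the statement that $pr^n/m$ increases along both families of characteristics as they move away from the shock. Together with two inequalities on the flow state, this property is propagated exactly, with the geometric source terms included. Using Riccati equations for such derivatives goes back to Lax \cite{Lax}, and invariant regions for them were found for supersonic expanding radial waves by Chen, El-Katri, Hu and Shen \cite{CEHS}. The region used here is different, and it covers subsonic and supersonic flow alike.

\textbf{(3)} The same inequalities force every outgoing characteristic to overtake the shock, even when the shock decays to a sound wave. They also show that each point depends only on a part of the shock that stays away from the origin. Hence no self-similar solution is needed near $t=0$.

For $M>1$, define $\theta,\xi\in(0,1)$ by
\begin{equation}\label{theta}
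M^2=\frac{\theta^{-\gamma}-1}{\gamma(1-\theta)},\qquad \xi^2=\frac{\theta(1-\theta^\gamma)}{\gamma(1-\theta)} .
\end{equation}
For a shock of Mach number $M=s'/c_\infty$, $\theta$ is the ratio of the densities ahead of and behind the shock, and $\xi$ is the Mach number of the shock relative to the gas behind it. Set
\begin{equation}\label{Lambda}
\Lambda(M)=\frac{1-\theta}{1-\theta^\gamma}\cdot\frac{1-\xi}{1+\xi}\cdot\Big(n(1-\xi^2)+k\gamma\xi^2\Big).
\end{equation}
This function is positive, and Lemma \ref{lem:RH} below gives
\begin{equation}\label{asym}
\begin{aligned}
\Lambda(M)&=n+O(M^{-1/\gamma})&&\text{as }M\to\infty,\\
\Lambda(M)&=\tfrac k2(M-1)+O\big((M-1)^2\big)&&\text{as }M\to1 .
\end{aligned}
\end{equation}
Our main results are the following.

\begin{theorem}\label{thm1}
Let $\rho_\infty>0$ be arbitrary, and suppose that for all $t>0$
\[
\text{\rm(H1) }\ s'>c_\infty;\qquad\qquad
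\text{\rm(H2) }\ ss''>-\Lambda(s'/c_\infty)\,(s')^2 .
\]
Then problem \eqref{euler}--\eqref{init} has a unique classical solution on $(0,\infty)$. It satisfies $v>0$ and
\begin{equation}\label{thick}
\Big(\frac{b(t)}{s(t)}\Big)^{n(\gamma-1)/\gamma}\ge1-\theta(t),
\end{equation}
where $\theta(t)$ is given by \eqref{theta} with $M=s'(t)/c_\infty$. In particular, every convex shock satisfying {\rm(H1)} is realizable.
\end{theorem}

Condition (H1) is necessary for \eqref{RH}. Under \eqref{HLZ}, $ss''/(s')^2\to0$ and $\Lambda\to3$ uniformly as $\rho_\infty\to0$, so Theorem \ref{thm1} contains the theorem of \cite{HLZ}. More generally, a fixed shock with $\inf s'>0$ and $\inf ss''/(s')^2>-n$ is realizable for all small $\rho_\infty$. An example for $n=3$ is $s'=2+\sin\log t$.

The next theorem shows that the leading terms in \eqref{asym} cannot be increased (the second one when $n=3$).

\begin{theorem}\label{thm2}
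Let $0<t_*<T$. In each of the following cases there is no classical solution on $(0,T)$.
\begin{enumerate}[\rm(i)]
\item The shock is fixed, $ss''+n(s')^2<0$ at $t_*$, and $\rho_\infty$ is sufficiently small.
\item $s(t)=t^{1/(n+1)}$ on $(0,T)$, so that $ss''+n(s')^2\equiv0$, and $\rho_\infty$ is arbitrary.
\item $n=3$, $\rho_\infty$ is fixed, and $s=c_\infty(t+\varepsilon f(t))$ with $\varepsilon>0$ sufficiently small. Here $f\in C^2(0,\infty)$ is fixed, $f(0+)=0$, $f'>0$, and $tf''+f'<0$ at $t_*$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Fix $\rho_\infty>0$ and $\lambda\in\mathbb R$.
\begin{enumerate}[\rm(a)]
\item There exists $M_0>1$ such that every shock with $s'\ge M_0c_\infty$ and $ss''\ge-\lambda(s')^2$ is realizable if and only if $\lambda<n$.
\item Let $n=3$. If $\lambda<1$, there exists $M_1>1$ such that every shock with $c_\infty<s'\le M_1c_\infty$ and $ss''\ge-\lambda(s'/c_\infty-1)(s')^2$ is realizable. If $\lambda>1$, there is no such $M_1$.
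\end{enumerate}
\end{corollary}

\begin{remark}
Both thresholds have a classical meaning. In the formal theory of infinitely thin shock layers \cite{Chernyi}, the Newton--Busemann pressure on the piston is $\rho_\infty\big((s')^2+ss''/n\big)$, and the threshold in {\rm(a)} is its positivity. The threshold in {\rm(b)} says that the strength of a weak shock may not decay faster than $1/r$, the rate of a linear spherical wave. We do not claim that {\rm(H2)} is necessary at a fixed Mach number, and we leave the case $\lambda=1$ of {\rm(b)} open.
\end{remark}

Section 2 collects the shock relations and puts the problem in Lagrangian form. Section 3 constructs the invariant region and shows that the data lie in it under (H2). Theorem \ref{thm1} is proved in Section 4, and Theorem \ref{thm2} and Corollary \ref{cor} in Section 5.

\section{Shock relations and Lagrangian formulation}

Throughout, the subscript $s$ denotes the trace on $\mathsf S$ from behind, and
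\[
h=\frac{2c}{\gamma-1},\qquad w_\pm=v\pm h,\qquad \kappa=\frac kn\le\frac23,\qquad \nu_1=\frac{\gamma+1}4,\qquad\nu_2=\frac{3\gamma-1}4 .
\]
Note that $\dif h=c\,\dif\log\rho$, $\nu_1+\nu_2=\gamma$ and $3\nu_1-\nu_2=1$. We write $h_\infty$ for the value of $h$ at $\rho_\infty$. The symbols $\theta$ and $\xi$ always refer to the shock at the time under consideration.

\begin{lemma}\label{lem:RH}
Conditions \eqref{RH} are solvable if and only if $M=s'/c_\infty>1$. In that case
\[
\rho_s=\rho_\infty/\theta,\qquad v_s=(1-\theta)s',\qquad \theta s'=\xi c_s,\qquad \xi<1,\qquad M\le\theta^{-\gamma/2},\qquad w_{\pm s}>\pm h_\infty .
\]
Along the family of these states,
\begin{equation}\label{hugoniot}
\frac{\dif\log s'}{\dif\log\rho_s}=\frac{\theta(1-\xi^2)}{2(1-\theta)\xi^2},\qquad
\frac{\dif v_s}{\dif\log\rho_s}=c_s\frac{1+\xi^2}{2\xi}.
\end{equation}
As $M\to\infty$, $\theta\sim(\gamma M^2)^{-1/\gamma}$ and $\xi^2\sim\theta/\gamma$. As $M\to1$, both $1-\xi$ and $\nu_1(1-\theta)$ equal $M-1+O((M-1)^2)$.
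\end{lemma}

\begin{proof}
Put $\theta=\rho_\infty/\rho_s\in(0,1)$. The two equations in \eqref{RH} become
\begin{equation}\label{RH2}
v_s=(1-\theta)s',\qquad p_s-p_\infty=\rho_\infty s'v_s ,
\end{equation}
and eliminating $v_s$ gives the first formula in \eqref{theta}. By the convexity of $\theta^{-\gamma}$, its right side decreases strictly from $\infty$ to $1$ on $(0,1)$. Next, $(\theta s'/c_s)^2=\theta^{\gamma+1}M^2=\xi^2$. The inequality $1-\theta^\gamma<\gamma(1-\theta)$ gives $\xi^2<\theta$ and $M^2<\theta^{-\gamma}$.

Applying $\dif/\dif\log\rho_s=-\theta\,\dif/\dif\theta$ to $\log M$ and to $v_s=(1-\theta)s'$ gives \eqref{hugoniot}. Therefore
\[
\frac{\dif w_{\pm s}}{\dif\log\rho_s}=c_s\frac{(1\pm\xi)^2}{2\xi}>0 .
\]
Since $w_{\pm s}\to\pm h_\infty$ as $\theta\to1$, we get $w_{\pm s}>\pm h_\infty$. The asymptotic statements follow by expanding \eqref{theta}.
\end{proof}

For a classical solution, let $m=\int_{b(t)}^r\rho\,\tilde r^k\,\dif\tilde r$. By \eqref{euler} and \eqref{slip}, $\dif m=\rho r^k(\dif r-v\,\dif t)$. By \eqref{RH} and \eqref{init}, the value of $m$ on the shock is
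\[
m_s(t)=\rho_\infty s(t)^n/n .
\]
In the coordinates $(m,t)$ the flow therefore occupies the known domain
\[
\Sigma=\{(m,t):t>0,\ 0\le m\le m_s(t)\}.
\]
From now on partial derivatives refer to $(m,t)$. The equations are
\begin{equation}\label{lag}
(1/\rho)_t=(r^kv)_m,\qquad v_t+r^kp_m=0,\qquad r_m=\frac1{\rho r^k},\qquad r_t=v .
\end{equation}
Introduce
\[
\cC=\rho cr^k,\qquad \eta=\frac1{\rho r^n},\qquad \omega=\frac vc\,\eta,\qquad D_\pm=-\partial_m\mp\cC^{-1}\partial_t .
\]
The integral curves of $D_\pm$ are the characteristics $\dif m/\dif t=\pm\cC$, oriented so that $m$ decreases. On $\mathsf S$ we have $m_s'=\xi\cC$ with $\xi<1$, so both fields point strictly into $\Sigma$ there. The first three equations in \eqref{lag} are equivalent to
\begin{equation}\label{diag}
D_\pm w_\pm=kv\eta,\qquad r_m=\frac1{\rho r^k},
\end{equation}
and the data are
\begin{equation}\label{data}
(w_+,w_-,r)=(w_{+s},w_{-s},s)\quad\text{on }m=m_s(t).
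\end{equation}
By a solution of \eqref{diag}--\eqref{data} we mean a $C^1$ solution with $w_+>w_-$ and $r>0$.

\begin{lemma}\label{lem:equiv}
Consider a solution of \eqref{diag}--\eqref{data} on a region that contains, with each point $(m,t)$, the segment $[m,m_s(t)]\times\{t\}$. Then $r_t=v$. A solution on $\Sigma$ defines a classical solution on $(0,\infty)$, with $b(t)=r(0,t)$.
\end{lemma}

\begin{proof}
Differentiate $r^n/n=s^n/n-\int_m^{m_s}\rho^{-1}\dif m$ in $t$ and use $(1/\rho)_t=(r^kv)_m$. This gives
\[
r^kr_t=s^k(s'-\theta s'-v_s)+r^kv=r^kv .
\]
Since $r_m>0$, the map $(m,t)\mapsto(r,t)$ is a $C^1$ diffeomorphism of $\Sigma$ onto its image, and it turns \eqref{lag} into \eqref{euler}. Finally $b'=v(0,\cdot)\in C^1$, and \eqref{init} holds because $m_s(0+)=0$.
\end{proof}

Define $\alpha_\pm=D_\mp\log\rho$. Since $D_--D_+=2\cC^{-1}\partial_t$, equations \eqref{diag} and $r_t=v$ give
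\begin{equation}\label{first}
\partial_tw_\pm=\cC c\,\alpha_\pm,\qquad D_\pm v=\mp c\,\alpha_\mp+kv\eta,\qquad D_\pm\log r=-\eta\mp\omega .
\end{equation}

\begin{lemma}\label{lem:ric}
The function $\alpha_\pm$ is $C^1$ along the curves of $D_\pm$, and
\begin{equation}\label{ric}
D_\pm\alpha_\pm=-\nu_1\alpha_\pm^2-\nu_2\alpha_+\alpha_-+\frac k2\omega(\alpha_--\alpha_+)+\frac k2\eta(3\alpha_\pm+\alpha_\mp)-kn\omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient $\cC^{-1}$ and the source $kv\eta$ are $C^1$, so the flow of $D_\pm$ is $C^1$. Integrate \eqref{diag} along a characteristic and differentiate with respect to its starting time. This shows that $\partial_tw_\pm$ is $C^1$ along the curve and that
\[
D_\pm(\partial_tw_\pm)=\pm(\cC^{-1})_t\,\partial_tw_\pm+k(v\eta)_t .
\]
From \eqref{first} we have $v_t=\cC c(\alpha_++\alpha_-)/2$ and $(\log\rho)_t=\cC(\alpha_+-\alpha_-)/2$. Hence
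\begin{gather*}
(\cC^{-1})_t=-\nu_1(\alpha_+-\alpha_-)-k\omega,\qquad D_\pm\log(\cC c)=\gamma\alpha_\mp-k(\eta\pm\omega),\\
\frac{(v\eta)_t}{\cC c}=\frac\eta2(\alpha_++\alpha_-)+\frac\omega2(\alpha_--\alpha_+)-n\omega^2 .
\end{gather*}
Substituting $\partial_tw_\pm=\cC c\,\alpha_\pm$ gives \eqref{ric}.
\end{proof}

\begin{definition}
A compact set $\cK\subset\Sigma$ on which a solution is defined is \emph{determinate} if both characteristics through each point of $\cK$, followed in the direction of increasing $m$, reach $\mathsf S$ without leaving $\cK$.
\end{definition}

\begin{lemma}\label{lem:vpos}
On a determinate set, $v>0$, $w_\pm>\pm h_\infty$, and $w_\pm$ is nondecreasing in the direction $D_\pm$.
\end{lemma}

\begin{proof}
If $v\le0$ somewhere in $\cK$, choose such a point $P$ with $m$ maximal. On the two characteristic arcs joining $\mathsf S$ to $P$ we have $v>0$ except at $P$, so $D_\pm w_\pm\ge0$ there. Lemma \ref{lem:RH} gives $w_\pm(P)>\pm h_\infty$, and hence $v(P)>0$, a contradiction. The other assertions now follow from \eqref{diag} and Lemma \ref{lem:RH}.
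\end{proof}

\section{An invariant region for the characteristic derivatives}

Let $m_0\ge0$ be a constant and put $\mu=m+m_0$. A positive $m_0$ will keep the estimates from degenerating at the piston. Where $\mu>0$, set
\begin{gather*}
d_\pm=\mu D_\pm,\qquad a_\pm=\mu\alpha_\pm,\qquad x=n\mu\omega,\qquad y=n\mu\eta,\qquad\sigma=1-y,\\
q_\pm=\sigma\mp x,\qquad A_\pm=a_\pm+\frac{q_\mp}\gamma,\qquad E=y+\frac{\gamma x^2}{y}.
\end{gather*}
By \eqref{first}, the meaning of $q_\pm$ and $A_\pm$ is
\begin{equation}\label{meaning}
d_\pm\log\frac{r^n}\mu=q_\pm,\qquad d_\pm\log\frac{pr^n}\mu=\gamma A_\mp .
\end{equation}
Equations \eqref{first} and \eqref{ric} take the following form, which does not depend on $m_0$:
\begin{align}
d_\pm y&=-y(q_\pm+a_\mp),\label{dy}\\
d_\pm x&=-x(q_\pm-\kappa y+2\nu_1a_\mp)\mp ya_\mp,\label{dx}\\
d_\pm a_\pm&=-a_\pm-\nu_1a_\pm^2-\nu_2a_+a_-+\frac\kappa2x(a_--a_+)+\frac\kappa2y(3a_\pm+a_\mp)-\kappa x^2.\label{da}
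\end{align}
From \eqref{dy} and \eqref{dx} we obtain
\begin{align}
d_\pm q_\mp&=(y\mp x)q_\pm\pm\kappa xy\mp2\nu_1xa_\mp,\label{dq}\\
d_-E&=-Eq_-+2\kappa\gamma x^2-a_+\frac{(y-\gamma x)^2}{y}.\label{dE}
\end{align}

\begin{lemma}[Invariant region]\label{lem:inv}
Let $\cK$ be a determinate set for a solution of \eqref{lag}, \eqref{data}, and let $m_0>0$. If
\begin{equation}\label{region}
q_+>0,\qquad E<1,\qquad A_+>0,\qquad A_->0
\end{equation}
on $\cK\cap\mathsf S$, then \eqref{region} holds on $\cK$.
\end{lemma}

\begin{proof}
Otherwise, choose a point $P\in\cK$ at which \eqref{region} fails and $m$ is maximal. Then $P\notin\mathsf S$, and \eqref{region} holds on the two characteristic arcs from $\mathsf S$ to $P$, except at $P$. So the non-strict inequalities hold at $P$, and at least one of $q_+$, $1-E$, $A_+$, $A_-$ vanishes there. It suffices to show that this quantity has a positive derivative at $P$ along one of the two arcs. By Lemma \ref{lem:vpos}, at $P$ we have
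\begin{equation}\label{atP}
y>0,\qquad 0<x\le\sigma,\qquad q_-\ge2x,\qquad\gamma x^2\le y\sigma,\qquad a_\pm\ge-q_\mp/\gamma .
\end{equation}

\textbf{Case 1:} $q_+=0$. By \eqref{dq}, \eqref{atP} and $2\nu_1<\gamma$,
\[
d_-q_+\ge y(q_--\kappa x)+\Big(1-\frac{2\nu_1}\gamma\Big)xq_->0 .
\]

\textbf{Case 2:} $E=1$, that is, $\gamma x^2=y\sigma$. Insert $a_+\ge-q_-/\gamma$ and $(y-\gamma x)^2/y=y-2\gamma x+\gamma(E-y)$ in \eqref{dE}. Since $q_-=\sigma+x$, we get
\begin{align*}
d_-E&\le2\kappa\gamma x^2-q_-\Big(2x+\Big(1-\frac1\gamma\Big)y\Big)\\
&<2\kappa\gamma x^2-2x^2-\Big(1-\frac1\gamma\Big)y\sigma=\Big(2\kappa-1-\frac1\gamma\Big)y\sigma\le0 .
\end{align*}
The last step uses $\kappa\le2/3$ and $\gamma\le3$.

\textbf{Case 3:} $A_\pm=0$. With $a_\pm=-q_\mp/\gamma$ fixed, the right sides of \eqref{da} and \eqref{dq} are affine in $a_\mp$. We claim that
\begin{equation}\label{key}
d_\pm A_\pm=K_\pm A_\mp+Q ,
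\end{equation}
where
\[
K_\pm=\frac{\nu_2q_\mp\mp2\nu_1x}\gamma+\frac\kappa2(y\pm x),\qquad
\gamma Q=2(1-\kappa)y\sigma-\Big(1-\frac1\gamma\Big)(\gamma\kappa-1)x^2 .
\]
The coefficient $K_\pm$ can be read off from \eqref{da} and \eqref{dq}. To compute $Q$, take the upper sign and set also $a_-=-q_+/\gamma$. Then
\begin{align*}
\gamma\,d_+a_+&=q_--\frac{\nu_1q_-^2+\nu_2q_+q_-}\gamma+\kappa x^2-\kappa y(2\sigma+x)-\gamma\kappa x^2,\\
d_+q_-&=(y-x)q_++\kappa xy+\frac{2\nu_1}\gamma xq_+ .
\end{align*}
Add these two equations and use
\[
q_-+(y-x)q_+=\sigma^2+2y\sigma+x^2,\qquad \nu_1q_-^2+\nu_2q_+q_--2\nu_1xq_+=\gamma\sigma^2+x^2 .
\]
The sum is $\gamma Q$. Equations \eqref{da} and \eqref{dq} are unchanged when the indices $+$ and $-$ are exchanged and $x$ is replaced by $-x$. Since $Q$ is even in $x$, \eqref{key} holds for the lower sign as well.

Now $K_+>0$ because $q_-\ge2x$ and $\nu_2>\nu_1$. Also $K_->0$ because $q_+\ge0$ and $2\nu_1/\gamma>1/2>\kappa/2$. Finally, $\gamma x^2\le y\sigma$ gives
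\[
\gamma Q\ge\Big(2(1-\kappa)-\Big(1-\frac1\gamma\Big)\kappa\Big)y\sigma>0 ,
\]
since $\kappa\le2/3$. Hence $d_\pm A_\pm>0$ at $P$. Each case leads to a contradiction.
\end{proof}

We now compute these quantities on the shock. Put
\[
H=1-\xi^2+\gamma\kappa\xi^2,\qquad \ell=\frac{\dif\log\rho_s}{\dif\log m_s}.
\]
Since $\dif\log s'/\dif\log m_s=ss''/(n(s')^2)$, the first formula in \eqref{hugoniot} gives
\begin{equation}\label{ell}
\ell=\frac{2(1-\theta)\xi^2}{n\theta(1-\xi^2)}\cdot\frac{ss''}{(s')^2}.
\end{equation}

\begin{lemma}\label{lem:data}
Assume {\rm(H1)} and take $m_0=0$. For any solution defined near a point of $\mathsf S$, we have at that point
\begin{equation}\label{ashock}
(1\mp\xi)a_\pm=\tfrac12(1\pm\xi)^2\ell+\kappa(1-\theta)\xi^2 .
\end{equation}
If {\rm(H2)} also holds, then \eqref{region} holds on $\mathsf S$, and
\begin{equation}\label{diverge}
\int_1^\infty s'(t)\log\frac1{\theta(t)}\,\dif t=\infty .
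\end{equation}
\end{lemma}

\begin{proof}
On $\mathsf S$ we have $y=\theta$ and $x=(1-\theta)\xi$. Thus $q_\pm=(1-\theta)(1\mp\xi)>0$ and $E=\theta+(1-\theta)(1-\theta^\gamma)<1$. Because $m_s'=\xi\cC$, differentiation along $\mathsf S$ is given by
\[
2\xi\frac{\dif}{\dif\log m_s}=(1-\xi)d_--(1+\xi)d_+ .
\]
Apply this to $\log\rho$ and to $v$. Using $d_\pm v=c(\mp a_\mp+\kappa x)$ and \eqref{hugoniot}, we find
\[
2\xi\ell=(1-\xi)a_+-(1+\xi)a_-,\qquad(1+\xi^2)\ell=(1-\xi)a_++(1+\xi)a_--2\kappa\xi x .
\]
This proves \eqref{ashock}, and it follows that
\[
(1\mp\xi)A_\pm=\tfrac12(1\pm\xi)^2\ell+\frac{(1-\theta)H}\gamma .
\]
By \eqref{theta}, \eqref{Lambda} and \eqref{ell}, condition (H2) is equivalent to
\begin{equation}\label{ellbound}
\ell>-\frac{2(1-\theta)H}{\gamma(1+\xi)^2}.
\end{equation}
This is the inequality $A_+>0$. It implies $A_->0$, because $H>0$ and $(1-\xi)^2<(1+\xi)^2$.

To prove \eqref{diverge}, regard $u=\log(1/\theta)$ as a function of $s\in(0,\infty)$. The function $F=2nH/(\gamma(1+\xi)^2)$ of $\theta$ is bounded, is smooth up to $\theta=1$, and equals $k/2\le1$ there. So $F\le1+C_0u$ for some constant $C_0$. Since $1-\theta\le u$, inequality \eqref{ellbound} gives
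\[
s\frac{\dif u}{\dif s}=n\ell\ge-u-C_0u^2,\qquad\text{that is,}\qquad\frac{\dif}{\dif s}\frac1{su}\le\frac{C_0}{s^2}.
\]
Hence $su$ is bounded below by a positive constant for $s\ge1$, and $\int^\infty u\,\dif s=\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section (H1) and (H2) are assumed. Set
\[
\zeta=1-\frac m{m_s(t)},\qquad\chi=\frac{(1-\zeta)m_s'}{\cC}.
\]
The shock is $\zeta=0$, the piston is $\zeta=1$, and $D_\pm\zeta=(1\mp\chi)/m_s$. In the coordinates $(\zeta,t)$, problem \eqref{diag}--\eqref{data} becomes a Cauchy problem with data on $\zeta=0$ for the system
\begin{equation}\label{cauchy}
\partial_\zeta w_\pm\mp\frac{m_s}{(1\mp\chi)\cC}\,\partial_tw_\pm=\frac{m_s\,kv\eta}{1\mp\chi},\qquad\partial_\zeta r=-\frac{m_s}{\rho r^k}.
\end{equation}
Its coefficients are $C^1$ on the set
\[
\mathcal U=\{(\zeta,t,w_+,w_-,r):w_+>w_-,\ r>0,\ |\chi|<1\}.
\]
The data are $C^1$, and they lie in $\mathcal U$ because $\chi=\xi$ on $\mathsf S$.

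We use the classical local theory of quasilinear hyperbolic systems \cite[Chapter 1]{LY} in the following form. For a diagonal system with $C^1$ coefficients and $C^1$ data on a compact interval, there is a unique $C^1$ solution in the domain of determinacy up to some height $\zeta_0>0$. This height depends only on the $C^1$ norm of the data and on a compact subset of $\mathcal U$ containing them.

Let $I=[t_1,t_2]\subset(0,\infty)$. Denote by $\Gamma_-$ the curve of $D_-$ starting on $\mathsf S$ at time $t_1$, and by $\Gamma_+$ the curve of $D_+$ starting on $\mathsf S$ at time $t_2$. As $\zeta$ increases, $t$ increases on $\Gamma_-$ and decreases on $\Gamma_+$. A \emph{trapezoid over $I$} is the closed region between $\Gamma_-$ and $\Gamma_+$ with $0\le\zeta\le\bar\zeta$, for some $\bar\zeta\le1$, carrying a solution with values in $\mathcal U$. It is determinate, and Lemma \ref{lem:equiv} applies to it.

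A shift $m_0$ multiplies the values of $x,y,a_\pm$ on $\mathsf S$ by $1+m_0/m_s$. By Lemma \ref{lem:data} and compactness, there is $\bar m_0>0$, depending only on the data on $I$, such that \eqref{region} holds on the base for all $m_0\in(0,\bar m_0]$. By Lemma \ref{lem:inv}, it then holds on every trapezoid over $I$. Since $-\mu\partial_m=(d_++d_-)/2$, it follows from \eqref{meaning} and \eqref{dy} that
\begin{equation}\label{mono}
\frac{r^n}\mu,\qquad\frac{pr^n}\mu,\qquad\frac1y\qquad\text{are nonincreasing in $m$ for fixed $t$.}
\end{equation}
For the last of these, note that $-\mu\partial_m\log y=-\sigma-(a_++a_-)/2\le-\sigma+\sigma/\gamma\le0$. Letting $m_0\to0$, we see that \eqref{mono} also holds with $m_0=0$ in the region $m>0$.

Let $R=(nm/\rho_\infty)^{1/n}$ be the initial radius of the particle $m$, and put
\[
\delta=\frac{n(\gamma-1)}{2\gamma}\in(0,1],\qquad V=\frac{\cC}{\rho_\infty R^k}.
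\]
Along the two families of characteristics, $\dif R/\dif t=\pm V$.

\begin{lemma}\label{lem:speed}
At every point of a trapezoid with $m>0$,
\begin{equation}\label{lower}
R\le r\le s,\qquad\rho\ge\rho_s\Big(\frac Rr\Big)^{n/\gamma},\qquad V\ge\frac{s'}\xi\Big(\frac Rs\Big)^{1-\delta},\qquad\chi\le\xi .
\end{equation}
If moreover $L:=n\log(s/R)\le\frac1{2(\gamma+1)}$, then
\begin{equation}\label{fast}
V\ge s'\theta^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Take $m_0=0$. The first two assertions follow from $r_m>0$ and \eqref{mono}. Since $\rho_sc_s=\rho_\infty s'/\xi$, they give
\[
V=\frac{\rho c}{\rho_\infty}\Big(\frac rR\Big)^k\ge\frac{s'}\xi\Big(\frac Rr\Big)^{\frac{n(\gamma+1)}{2\gamma}-k}=\frac{s'}\xi\Big(\frac Rr\Big)^{1-\delta}\ge\frac{s'}\xi\Big(\frac Rs\Big)^{1-\delta}.
\]
Consequently $\chi=Rs'/(sV)\le\xi(R/s)^\delta\le\xi$.

For \eqref{fast}, note that $L=\log(m_s/m)$ and $-m\partial_m\log(r^n/R^n)=\sigma$. By \eqref{mono}, $y\le\theta$, and the value of $\sigma$ at the given point is its maximum on $[m,m_s]\times\{t\}$. Hence
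\[
\log\frac{r^n}{R^n}\le\sigma L\le L\log\frac1y,\qquad\frac\rho{\rho_\infty}=\frac1y\,\frac{R^n}{r^n}\ge y^{-(1-L)}\ge\theta^{-(1-L)} .
\]
It follows that $V\ge c_\infty(\rho/\rho_\infty)^{(\gamma+1)/2}\ge c_\infty\theta^{-\gamma/2-1/4}$. Finally, $s'\le c_\infty\theta^{-\gamma/2}$ by Lemma \ref{lem:RH}.
\end{proof}

\begin{lemma}[$C^1$ a priori estimates]\label{lem:C1}
On all trapezoids over $I$, the solution stays in one compact subset of $\mathcal U$, and its first derivatives are bounded by one constant.
\end{lemma}

\begin{proof}
Take $m_0=\bar m_0$. Constants in this proof depend only on the data on $I$. By \eqref{mono} and $r\le s$,
\[
s^n\ge r^n\ge\frac{m_0}{m_s+m_0}\,s^n,\qquad p\ge\frac{m_0}{m_s+m_0}\,p_s .
\]
Thus $r$ and $\rho$ are bounded below, and $\eta$ is bounded. Since $v$ and $h$ are positive, both are at most $w_+$. In particular $D_+w_+\le k\eta w_+$, so $w_+$ is bounded, and with it $v$, $c$ and $\omega$. Also $0\le\chi\le\max_I\xi<1$ by Lemma \ref{lem:speed}. This proves the first assertion.

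By \eqref{region} we have $q_\pm\le2$, so $\alpha_\pm\ge-2/(\gamma m_0)$. Therefore $-\alpha_+\alpha_-\le C(|\alpha_+|+|\alpha_-|)$, and \eqref{ric} gives
\[
D_\pm\alpha_\pm\le C(1+|\alpha_+|+|\alpha_-|).
\]
Let $N(\bar m)$ be the supremum of $|\alpha_+|+|\alpha_-|$ over the part of the trapezoid where $m\ge\bar m$. Integrating from the shock and using the lower bound, we get
\[
N(\bar m)\le C+C\int_{\bar m}^{m_s(t_2)}(1+N)\,\dif m .
\]
Gronwall's inequality bounds $N$. The first derivatives of $(w_+,w_-,r)$ are then bounded by \eqref{first}, \eqref{diag} and $r_t=v$.
\end{proof}

\begin{lemma}\label{lem:sides}
Let $0<t_*<t^*$. If $t_1$ is small enough and $t_2$ is large enough, then in every trapezoid over $[t_1,t_2]$ we have $t<t_*$ on $\Gamma_-$ and $t>t^*$ on $\Gamma_+$.
\end{lemma}

\begin{proof}
By \eqref{lower}, along either family of characteristics,
\begin{equation}\label{power}
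\Big|\frac{\dif}{\dif t}R^\delta\Big|\ge\frac{\dif}{\dif t}s^\delta .
\end{equation}
On $\Gamma_-$ the function $R^\delta+s^\delta$ is therefore nonincreasing in $t$. So $s(t)^\delta\le2s(t_1)^\delta$ there, which proves the first assertion.

Suppose that $t_2>t^*$ and that $\Gamma_+$ reaches the time $t^*$. On $[t^*,t_2]$ it is a graph $R=R(t)$ with $R(t_2)=s(t_2)$. By \eqref{power}, $s^\delta-R^\delta$ is nonincreasing, so
\[
(R/s)^\delta\ge1-\big(s(t^*)/s\big)^\delta .
\]
Since $s\to\infty$, there is $t^{**}>t^*$, independent of $t_1$ and $t_2$, such that $L\le\frac1{2(\gamma+1)}$ on $\Gamma_+\cap\{t\ge t^{**}\}$. On this part \eqref{fast} gives $R'\ge s'\big(1+\frac14\log\frac1\theta\big)$. Hence, if $t_2>t^{**}$,
\[
0=s(t_2)-R(t_2)\le s(t^{**})-\frac14\int_{t^{**}}^{t_2}s'\log\frac1\theta\,\dif t .
\]
By \eqref{diverge}, this is impossible for large $t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
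\textbf{Step 1:} (Existence). Fix $I$. By the local theory and Lemma \ref{lem:C1}, the solution of \eqref{cauchy} can be continued in steps of a fixed height until either $\zeta=1$ or the curves $\Gamma_\pm$ meet. Call the resulting closed region $\Delta_I$. If $I\subset I'$, local uniqueness shows that $\Delta_I\subset\Delta_{I'}$ and that the two solutions agree on $\Delta_I$.

Let $0<t_*<t^*$ and choose $I$ as in Lemma \ref{lem:sides}. Then $\Gamma_\pm$ do not meet, so $\Delta_I$ reaches $\zeta=1$ and contains $\Sigma\cap\{t_*\le t\le t^*\}$. We thus obtain a solution of \eqref{diag}--\eqref{data} on all of $\Sigma$. By Lemma \ref{lem:equiv} it defines a classical solution, and $v>0$ by Lemma \ref{lem:vpos}.

\textbf{Step 2:} (Uniqueness). Let $U=(w_+,w_-,r)$ be the solution just constructed. Any other classical solution gives a solution $\tilde U$ of \eqref{diag}--\eqref{data} on $\Sigma$. Let $D_\pm$ be the operators associated with $U$. Since $\tilde U$ is $C^1$, on the compact set $\Delta_I$ we have
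\[
|D_\pm(w_\pm-\tilde w_\pm)|+|\partial_m(r-\tilde r)|\le C|U-\tilde U| .
\]
Integration from the shock and Gronwall's inequality in $m$ give $U=\tilde U$ on $\Delta_I$, and hence on $\Sigma$.

\textbf{Step 3:} (Position of the piston). For fixed $t$, \eqref{lower} gives
\[
\frac{\dif(r^n)}{\dif(R^n)}=\frac{\rho_\infty}\rho\le\theta\Big(\frac rR\Big)^{n/\gamma},\qquad\text{that is,}\qquad\frac{\dif(r^{2\delta})}{\dif(R^{2\delta})}\le\theta .
\]
Integrating over $0<R<s$ yields $s^{2\delta}-b^{2\delta}\le\theta s^{2\delta}$, which is \eqref{thick}.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

Condition (H2) is no longer assumed. For a classical solution on $(0,T)$, put
\[
G(t)=\frac1{\rho_\infty}\int_0^{m_s(t)}\big(s(t)-r(m,t)\big)\,\dif m\ge0 .
\]
The first lemma expresses the balance of radial momentum.

\begin{lemma}\label{lem:G}
The function $G$ is $C^2$, and
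\[
G''\le\frac{(s^{n+1})''}{n(n+1)}+\rho_\infty^{\gamma-1}s^k .
\]
\end{lemma}

\begin{proof}
Since $r_t=v$, and $r=s$ on $\mathsf S$,
\[
G'=\frac{(s^{n+1})'}{n(n+1)}-\frac1{\rho_\infty}\int_0^{m_s}v\,\dif m .
\]
By \eqref{lag}, an integration by parts and \eqref{RH2},
\[
\frac{\dif}{\dif t}\int_0^{m_s}v\,\dif m=s^k(\rho_\infty s'v_s-p_s)+b^kp(0,t)+\int_0^{m_s}p\,(r^k)_m\,\dif m\ge-p_\infty s^k .\qedhere
\]
\end{proof}

The second lemma shows that any classical flow behind a strong decelerating shock occupies a thin layer.

\begin{lemma}\label{lem:thin}
Fix $s$ and $t_*<T$ with $s''(t_*)<0$, and let $\varepsilon=\rho_\infty^{(\gamma-1)/(2\gamma)}$. There is a constant $C$ such that, for all sufficiently small $\rho_\infty$, every classical solution on $(0,T)$ has a time $t_0$ with
\[
|t_0-t_*|\le C\varepsilon,\qquad C^{-1}\varepsilon^2\le G(t_0)\le C\varepsilon .
\]
\end{lemma}

\begin{proof}
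On a fixed neighborhood of $t_*$ we have $s''\le-\lambda_0<0$. By Lemma \ref{lem:RH}, on this neighborhood $\theta=O(\varepsilon^2)$ and $c_s=O(\varepsilon)$, so that $|w_{\pm s}-s'|\le C_1\varepsilon$. Let
\[
t_1=t_*-\frac{2C_1}{\lambda_0}\varepsilon,\qquad t_2=t_*+\frac{2C_1}{\lambda_0}\varepsilon .
\]
Follow the curve $\Gamma_-$ of $D_-$ from the shock at $t_1$, and the curve $\Gamma_+$ of $D_+$ from the shock at $t_2$, until they meet or reach $m=0$. They cannot return to $\mathsf S$, where $D_\pm$ point into $\Sigma$. The closed region $\cK$ that they enclose is determinate and lies in $\{t_1\le t\le t_2\}$.

By Lemma \ref{lem:vpos}, $0<v,h\le w_+$ in $\cK$. Along a curve of $D_+$,
\begin{equation}\label{ode}
\frac{\dif w_+}{\dif t}=-\frac{kcv}r,\qquad\frac{\dif r}{\dif t}=v+c .
\end{equation}
The right sides are bounded by $Cw_+^2/r$ and $Cw_+$, and the time interval has length $O(\varepsilon)$. Therefore $r=s(t_*)+O(\varepsilon)$ and $w_+=s'(t_*)+O(\varepsilon)$ in $\cK$. Lemma \ref{lem:vpos} also gives $w_-\ge s'(t_*)-C\varepsilon$. Hence $c\le C\varepsilon$ in $\cK$. Returning to \eqref{ode}, we see that $w_+$ varies by $O(\varepsilon^2)$ along $\Gamma_+$.

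If $\Gamma_\pm$ met, then at the meeting point
\[
0<w_+-w_-\le s'(t_2)-s'(t_1)+2C_1\varepsilon+C\varepsilon^2\le-2C_1\varepsilon+C\varepsilon^2,
\]
which is false for small $\varepsilon$. So both curves reach $m=0$. Let $t_0$ be the time at which $\Gamma_+$ does so. The whole segment $\Sigma\cap\{t=t_0\}$ lies in $\cK$. On it $s-r\le C\varepsilon$, which gives the upper bound for $G(t_0)$. Since $c_\infty=\sqrt\gamma\,\varepsilon^\gamma$, on this segment we also have
\[
\frac{\rho_\infty}\rho=\Big(\frac{c_\infty}c\Big)^{2/(\gamma-1)}\ge C^{-1}\varepsilon^2 .
\]
Thus $s-r\ge C^{-1}\varepsilon^2(m_s-m)/\rho_\infty$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In each case, suppose that a classical solution on $(0,T)$ exists.

\textbf{Case (i).} At $t_*$ we have $s''<0$ and $(s^{n+1})''<0$. By Lemma \ref{lem:G}, there are $\tau,\lambda_1>0$ such that $G''\le-2\lambda_1$ on $[t_*-\tau,t_*+\tau]$ for all small $\rho_\infty$. Since $G\ge0$ at the endpoints,
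\[
G(t)\ge\lambda_1\big(\tau^2-(t-t_*)^2\big)
\]
on this interval. For small $\rho_\infty$ this contradicts the upper bound in Lemma \ref{lem:thin}.

\textbf{Case (ii).} Put $e=n/(n+1)$. For $\tau>0$, the scaling
\[
\tilde t=t/\tau,\qquad\tilde r=\tau^{e-1}r,\qquad\tilde v=\tau^ev,\qquad\tilde\rho=\tau^{2e/(\gamma-1)}\rho
\]
gives a classical solution on $(0,T/\tau)$ with shock $\tilde r=\tilde t^{1/(n+1)}$. Its initial density is $\tau^{2e/(\gamma-1)}\rho_\infty$, and $\tilde G(\tilde t)=G(\tau\tilde t)/\tau$. Apply Lemma \ref{lem:thin} to this solution at $\tilde t=1$, and let $\tau\to0$. We obtain times $t_j\to0$ with
\begin{equation}\label{Gtj}
C^{-1}t_j^{1+2e/\gamma}\le G(t_j)\le Ct_j^{1+e/\gamma}.
\end{equation}
On the other hand, Lemma \ref{lem:G} gives $G''\le\rho_\infty^{\gamma-1}t^{2e-1}$. So $g=G-C_2t^{1+2e}$ is concave for a suitable constant $C_2$. Also $g(0+)=0$, because $G\le s^{n+1}/n$. Hence $g(t)/t$ is nonincreasing. By \eqref{Gtj} it tends to $0$ along $t_j$, so $g\le0$. Thus $G(t_j)\le C_2t_j^{1+2e}$. Since $\gamma>1$, this contradicts the lower bound in \eqref{Gtj}.

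\textbf{Case (iii).} Here $k=2$ and $M-1=\varepsilon f'$. By Lemma \ref{lem:RH}, \eqref{ell} and \eqref{ashock}, the value of $a_+=m_s\alpha_+$ on the shock at $t_*$ satisfies
\[
a_+\longrightarrow\frac2{3\nu_1}\cdot\frac{tf''+f'}{f'}\bigg|_{t=t_*}<0\qquad\text{as }\varepsilon\to0 .
\]
So the value of $Y=\rho^{\nu_2}r^3\alpha_+$ at this point tends to a negative number $-Y_0$. Put
\[
m_*=\rho_\infty(c_\infty t_*)^3/3\le m_s(t_*),\qquad c_0=\nu_1\rho_\infty^{1-\nu_2}/6,
\]
and fix $m_1\in(0,m_*)$ with $c_0\log(m_*/m_1)>2/Y_0$. Constants below may depend on $m_1$, but not on $\varepsilon$.

Let $\Gamma_+$ be the curve of $D_+$ from the shock at $t_*$ down to $m=m_1$. Let $\cK$ be the closed region bounded by $\Gamma_+$, $\mathsf S$ and the line $m=m_1$. It is determinate, and its time coordinates lie in a fixed compact subset of $(0,\infty)$. By Lemma \ref{lem:vpos}, $v>0$ in $\cK$, so $r\ge R\ge(3m_1/\rho_\infty)^{1/3}$. The functions $W_\pm=w_\pm\mp h_\infty$ are positive in $\cK$, are $O(\varepsilon)$ on $\mathsf S\cap\cK$, and satisfy
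\[
D_\pm W_\pm=\frac{W_++W_-}{\rho r^3}.
\]
As long as $\rho\ge\rho_\infty/2$, Gronwall's inequality in $m$ gives $W_\pm=O(\varepsilon)$, and hence $\rho=\rho_\infty+O(\varepsilon)$. By continuity, these bounds hold on all of $\cK$ for small $\varepsilon$. Using also $r_t=v$, we obtain on $\cK$
\[
v=O(\varepsilon),\qquad r=R+O(\varepsilon),\qquad\omega=O(\varepsilon),\qquad\eta=\frac1{3m}+O(\varepsilon).
\]

By \eqref{first} and \eqref{ric},
\[
D_+Y=-\nu_1\rho^{1-\nu_2}\eta Y^2-4\omega Y-6\rho^{\nu_2}r^3\omega^2+\rho^{\nu_2-1}\Big(1+\frac vc\Big)D_+\log\rho .
\]
To remove the last term, define
\[
\Phi(\rho,w_+)=\int_{\rho_\infty}^\rho\varrho^{\nu_2-2}\Big(1+\frac{w_+-h(\varrho)}{c(\varrho)}\Big)\dif\varrho=O(\varepsilon).
\]
Then $D_+\Phi$ equals that term plus $2v\eta\,\partial_{w_+}\Phi=O(\varepsilon)$. So $X=Y-\Phi$ satisfies
\[
D_+X=-\frac{2c_0}mX^2+O(\varepsilon)(1+X^2)\qquad\text{on }\Gamma_+ .
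\]
For small $\varepsilon$ we have $X<-Y_0/2$ at the shock, and $D_+X\le-c_0X^2/m$ as long as $X\le-Y_0/2$. Hence this inequality holds on all of $\Gamma_+$. Integrating it down to $m=m_1$ gives
\[
0<\frac1{|X|}\le\frac2{Y_0}-c_0\log\frac{m_*}{m_1}<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The positive assertions follow from Theorem \ref{thm1} and \eqref{asym}.

For (a) with $\lambda\ge n$, let $M_0>1$ be given. Choose a positive $C^1$ function $g$ on $(0,\infty)$ with $-n\le sg'(s)/g(s)\le0$, equal to $s^{-n}/(n+1)$ for $s\le s_0$ and constant for $s\ge2s_0$. For small $s_0$ we have $g\ge M_0c_\infty$. The solution of $s'=g(s)$ with $s(0+)=0$ satisfies $ss''\ge-n(s')^2$ and equals $t^{1/(n+1)}$ near $t=0$. By Theorem \ref{thm2}(ii), it is not realizable.

For (b) with $\lambda>1$, take $1<\lambda'<\lambda$ and $f(t)=\int_0^t(1+\tau)^{-\lambda'}\dif\tau$. The shock $s=c_\infty(t+\varepsilon f)$ satisfies $c_\infty<s'\le(1+\varepsilon)c_\infty$ and
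\[
\frac{ss''}{(s')^2}\ge(1+\varepsilon)\varepsilon tf''\ge-(1+\varepsilon)\lambda'\Big(\frac{s'}{c_\infty}-1\Big).
\]
For any given $M_1>1$, it therefore belongs to the class in (b) when $\varepsilon$ is small. Since $tf''+f'<0$ for large $t$, Theorem \ref{thm2}(iii) shows that it is not realizable when $\varepsilon$ is small.
\end{proof}

\end{document}
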